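\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{leftmargin=*,label=(\roman*),ref=(\roman*)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\lr}{\leftrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that weighted isoperimetry implies percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider bond percolation on a finite or infinite weighted graph, and let $\Psi^{-1}$ be the sum of the reciprocals of its isoperimetric profile over dyadic scales. Hartarsky, Severo and Teixeira showed that, for large $\Psi$, a vertex fails to connect to a given target with probability at most $e^{-(1-\varepsilon)\chi}$, where $\chi$ is the weight of a minimum cut and $\varepsilon=25/\sqrt\Psi$. We give a short, elementary proof of this theorem, which also improves $\varepsilon$ to the optimal order $1/\Psi$.

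The proof uses no Peierls argument. It rests on one observation: a vertex of weighted degree $b$ can be merged with a suitable neighbour without increasing the connection probability, provided that the weights of its edges are multiplied by $1-(\log 4)/b$. We repeat this until two vertices remain.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Main result}

A \emph{weighted graph} $G=(V,\lambda)$ consists of a finite or countable set $V$ and a weight $\lambda_e\ge0$ for each pair $e$ of vertices. Its edges are the pairs of positive weight. Under $\bbP_\lambda$, the edges are independent and $e$ is open with probability $1-e^{-\lambda_e}$. We write $x\lr y$ if an open path joins $x$ to $y$, and $x\lr\infty$ if the open cluster of $x$ is infinite.

For $S\subset V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$, and let $\|\partial S\|_\lambda$ be the sum of their weights. The \emph{isoperimetric profile} is defined, for integers $1\le n\le|V|/2$, by
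\[
\psi_\lambda(n):=\inf\big\{\|\partial S\|_\lambda:\ S\subset V,\ n\le|S|\le\min(2n,|V|/2)\big\},
\]
and the \emph{minimum cut weights} are
\[
\chi_\lambda(x,y):=\inf\{\|\partial S\|_\lambda:\ x\in S,\ y\notin S\},\qquad
\chi_\lambda(x):=\inf\{\|\partial S\|_\lambda:\ x\in S,\ |S|<\infty\}.
\]
We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}[Percolation from isoperimetry]
\label{th:main}
Suppose that the weighted graph $G=(V,\lambda)$ satisfies
\begin{equation}
\label{eq:assumption}
\Psi^{-1}:=\sum_{k\ge0:\ 2^k\le|V|/2}\frac1{\psi_\lambda(2^k)}\le\frac1{24},
\end{equation}
and set $\varepsilon:=12/\Psi$.
\begin{enumerate}
\item\label{item:finite} For finite $V$ and all $x,y\in V$,
\[\bbP_\lambda(x\lr y)\ge1-e^{-(1-\varepsilon)\chi_\lambda(x,y)}.\]
\item\label{item:infinite} For infinite $V$ and all $x\in V$,
\[\bbP_\lambda(x\lr\infty)\ge1-e^{-(1-\varepsilon)\chi_\lambda(x)}.\]
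\end{enumerate}
\end{theorem}

Hartarsky, Severo and Teixeira \cite[Theorem~1.1]{HST} proved these bounds for $\Psi>625$, with $\varepsilon=25/\sqrt\Psi$. Since $12/\Psi\le25/\sqrt\Psi$ in that range, Theorem~\ref{th:main} contains their theorem.

\begin{remark}[Optimality]
\label{rem:optimal}
The order $1/\Psi$ of $\varepsilon$ cannot be improved. Take $V=\{0,1,2,\dots\}$, with an edge of weight $\max(1,m)L$ between $m$ and $m+1$ for each $m$. By considering the largest element of a set, we get $\chi_\lambda(0)=L$ and $\psi_\lambda(n)\ge nL/2$, so $\Psi\ge L/4$. At least one of the first two edges is closed with probability $(2-e^{-L})e^{-L}$. Hence \ref{item:infinite} can only hold if $\varepsilon\ge\log(2-e^{-L})/L$, which exceeds $1/(6\Psi)$ for large $L$. The path formed by these two edges gives the same conclusion for \ref{item:finite}.
\end{remark}

The problem goes back to Benjamini and Schramm \cite[Question~2]{BS}, who asked whether isoperimetric dimension $d>1$ forces $p_{\mathrm c}<1$. Positive answers were given for $d>4$ in \cite{DGRSY} and for $d>2$ in \cite{EST}. The full question was settled by an AI-generated proof \cite{Cut}, which treats constant weights by counting cutsets. Our description of that work relies on the account in \cite{HST}, where general weights were first treated.

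\subsection{Applications}

Two conjectures are deduced from the theorem in \cite{HST}. The first, from \cite{SSV,FdL}, states that translation-invariant long-range percolation on $\bbZ^d$, with non-summable weights not supported on a line, still percolates after all sufficiently long edges are removed. The second, from \cite{EH}, states that $p_{\mathrm c}\le C/\Delta$ for transitive graphs of degree $\Delta$ and superlinear growth, with $C$ universal. Both deductions consist of verifying the isoperimetric hypothesis, so they apply unchanged to Theorem~\ref{th:main}. We do not repeat them.

\subsection{Outline of the proof}

We first recall the method of \cite{HST}, for finite $V$. If $x$ and $y$ are not connected, they are separated by a closed cutset with an additional property called cohesion. The probability that a given cutset is cohesive is compared with the probability that it is the output of a random contraction algorithm. The comparison involves a coupling through exponential clocks, a change of measure, and a multi-scale estimate for the clusters whose boundary lies mostly in the cutset. A union bound over cutsets finishes the argument.

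We keep the contractions, but use them to bound the connection probability directly. Let $w\notin\{x,y\}$ be a vertex whose edges have total weight $b$. Give each of these edges an exponential clock with rate equal to its weight, and call the edge open if its clock rings by time $1$. The first clock rings at a time $\tau$ with mean $1/b$. On average, the connection probability is unchanged if we contract the corresponding edge and multiply the other weights at $w$ by $\max(1-\tau,0)$. This identity is hard to iterate, because the factor is occasionally zero and the isoperimetric inequality is then lost.

The new step, Lemma~\ref{lem:contraction}, is that the random factor may be replaced by the \emph{deterministic} factor $1-(\log4)/b$, at the price of turning the identity into an inequality in the right direction. It can then be iterated with no exceptional events. If we always merge a smallest block of vertices, the successive selected blocks containing a given vertex at least double in size. Each edge therefore loses only a fraction $O(1/\Psi)$ of its weight in total. In the end two vertices remain, joined by edges of total weight at least $(1-\varepsilon)\chi_\lambda(x,y)$, and the connection probability is explicit.

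Contracting an edge chosen in proportion to its weight is Karger's idea \cite{Kar}. The rule of selecting a smallest block, and the resulting doubling, are due to \cite{Cut}. The clocks in the motivation above are those of \cite{HST}. Lemma~\ref{lem:contraction} is a local comparison in the spirit of Wierman's substitution method \cite{Wie}, and paying for a modification at each scale by a summable change of parameter is also the strategy of \cite{DGRSY}. No result from these papers is used below.

\section{Proof of Theorem~\ref{th:main}}
\label{sec:main}

A \emph{network} is a finite loopless multigraph with edge weights in $[0,\infty]$ and two distinct \emph{marked} vertices $x$ and $y$. Percolation is defined as before, edges of infinite weight being always open. For a network $H$, let $\theta(H)$ be the probability that $x\lr y$. To \emph{contract} an edge with an unmarked endpoint, we identify its endpoints and delete the resulting loops, keeping parallel edges. The new vertex inherits the mark of the other endpoint, if there is one. As far as $\theta$ is concerned, contracting an edge is the same as declaring it open.

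\begin{lemma}[Contracting one vertex]
\label{lem:contraction}
Let $w$ be an unmarked vertex of a network $H$. Suppose that the edges at $w$ have total weight $b\ge\log4$, and set $s:=1-(\log4)/b$. For an edge $e$ at $w$, let $H_e$ be obtained by multiplying the weights of all edges at $w$ by $s$ and then contracting $e$. Then $\theta(H_e)\le\theta(H)$ for some edge $e$ at $w$.
\end{lemma}

\begin{proof}
Denote the weights of $H$ by $\mu$. If $b=\infty$, then $s=1$ and we take any edge at $w$ of infinite weight. For $b<\infty$, it suffices to prove that
\begin{equation}
\label{eq:average}
\sum_{e\ni w}\frac{\mu_e}{b}\,\theta(H_e)\le\theta(H).
\end{equation}
The edges not incident to $w$ have the same law in all these networks, so we condition on their states and compare the conditional probabilities. If these edges already connect $x$ to $y$, both sides equal $1$. Otherwise, $x$ and $y$ lie in distinct open clusters of $H-w$. Let $a$ and $r$ be the total $\mu$-weights of the edges from $w$ to these two clusters. Then $a+r\le b$, and by symmetry we may assume $a\ge r$.

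Now $x\lr y$ holds if and only if each of these two groups of edges contains an open edge. The right side of \eqref{eq:average} thus becomes $F(1)$, where
\[F(t):=(1-e^{-ta})(1-e^{-tr}),\qquad t\ge0.\]
In $H_e$, the conditional probability of $x\lr y$ is $1-e^{-sr}$ if $e$ is in the first group, $1-e^{-sa}$ if $e$ is in the second, and $F(s)$ otherwise. The left side of \eqref{eq:average} thus becomes
\[
F(s)+\frac ab\,e^{-sa}(1-e^{-sr})+\frac rb\,e^{-sr}(1-e^{-sa})=F(s)+\frac{F'(s)}b.
\]
It remains to show that $F(1)-F(s)\ge F'(s)/b$.

Write $F'=f+g$, with $f(t):=ae^{-ta}(1-e^{-tr})$ and $g(t):=re^{-tr}(1-e^{-ta})$. We have $0\le f\le g$, because $a(e^{tr}-1)\le r(e^{ta}-1)$, as one sees by comparing the power series. Therefore
\[
F''=2are^{-t(a+r)}-af-rg\ \ge\ -\frac{a+r}2(f+g)+\frac{a-r}2(g-f)\ \ge\ -\frac b2F'.
\]
So $e^{bt/2}F'(t)$ is non-decreasing. Since $e^{-b(1-s)/2}=1/2$, we conclude that
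\[
F(1)-F(s)\ge F'(s)\int_s^1e^{-b(t-s)/2}\,dt=\frac{F'(s)}b.\qedhere
\]
\end{proof}

The geometry of the graph enters only through the following sequences of sets.

\begin{definition}[Doubling chain]
A \emph{doubling chain} in a network is a finite increasing sequence of non-empty sets of unmarked vertices, each at least twice as large as the previous one. In a network with weights $\lambda$, the \emph{cost} of the chain is the sum of $1/\|\partial S\|_\lambda$ over its members $S$.
\end{definition}

\begin{lemma}[Contracting all vertices]
\label{lem:iteration}
Let $H$ be a network with weights $\lambda$, and let $0\le\sigma\le1/12$. If every doubling chain in $H$ has cost at most $\sigma$, then
\[\theta(H)\ge1-e^{-(1-6\sigma)\chi_\lambda(x,y)}.\]
\end{lemma}

\begin{proof}
We construct networks $H_0=H,H_1,H_2,\dots$ by successive contractions. The vertices of $H_t$ are viewed as \emph{blocks} partitioning the vertex set of $H$, and its edges as the edges of $H$ between different blocks. As long as $H_t$ has an unmarked block, we select an unmarked block $S_t$ of smallest cardinality and apply Lemma~\ref{lem:contraction} with $w=S_t$. This gives a factor $s_t\in[0,1]$ and a network $H_{t+1}$ with $\theta(H_{t+1})\le\theta(H_t)$. We check by induction that the lemma does apply, and that
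\begin{equation}
\label{eq:factor}
1-s_t\le\frac3{\|\partial S_t\|_\lambda}.
\end{equation}

Suppose that this holds for all steps $i<t$. At step $i$, the block $S_i$ merges either with a marked block, in which case its vertices are never selected again, or with a block of cardinality at least $|S_i|$. Hence the blocks $S_i$, $i<t$, that contain a given vertex form a doubling chain. An edge $e$ of $H_t$ was rescaled at step $i$ exactly when $e\in\partial S_i$, and then $S_i$ contains one of the two endpoints of $e$. By \eqref{eq:factor} and the hypothesis on these two chains, the weight of $e$ in $H_t$ is
\begin{equation}
\label{eq:weights}
\lambda_e\prod_{i<t:\ e\in\partial S_i}s_i\ \ge\ \lambda_e\bigg(1-\sum_{i<t:\ e\in\partial S_i}\frac3{\|\partial S_i\|_\lambda}\bigg)\ \ge\ (1-6\sigma)\lambda_e\ \ge\ \frac{\lambda_e}2.
\end{equation}
If $H_t$ has an unmarked block, the edges at $S_t$ therefore have total weight $b\ge\|\partial S_t\|_\lambda/2$. As $S_t$ alone is a doubling chain, $\|\partial S_t\|_\lambda\ge12$, so $b\ge6$ and Lemma~\ref{lem:contraction} applies. Moreover, \eqref{eq:factor} holds at step $t$ because $2\log4<3$. This completes the induction.

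Each step removes one unmarked block, so we reach a network $H_T$ with just two blocks, one containing $x$ and the other $y$. By \eqref{eq:weights}, the edges between them have total weight at least $(1-6\sigma)\chi_\lambda(x,y)$. Thus
\[\theta(H)\ge\theta(H_T)\ge1-e^{-(1-6\sigma)\chi_\lambda(x,y)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We will apply Lemma~\ref{lem:iteration} with $\sigma=2/\Psi\le1/12$, so that $6\sigma=\varepsilon$. A finite set $S\subset V$ with $1\le|S|\le|V|/2$ satisfies
\begin{equation}
\label{eq:scale}
\|\partial S\|_\lambda\ge\psi_\lambda(2^k)\ge\Psi,\qquad\text{where }k=\lfloor\log_2|S|\rfloor.
\end{equation}
The members of a doubling chain have distinct values of $k$. By \eqref{eq:assumption}, those of cardinality at most $|V|/2$ therefore contribute at most $1/\Psi$ to its cost.

For \ref{item:finite}, we may assume $x\ne y$ and regard $G$ as a network. A doubling chain has at most one member of cardinality greater than $|V|/2$. The complement of that member is non-empty and has the same boundary, so by \eqref{eq:scale} it contributes at most a further $1/\Psi$. Lemma~\ref{lem:iteration} now gives the claim.

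For \ref{item:infinite}, fix a finite set $U\subset V$ containing $x$. Form a network $H$ by replacing $V\setminus U$ with a single vertex $y$, joined to each $u\in U$ by an edge of weight $\sum_{v\notin U}\lambda_{\{u,v\}}\in[0,\infty]$. Then $\theta(H)$ is the $\bbP_\lambda$-probability that the cluster of $x$ is not contained in $U$. Subsets of $U$ have the same boundary weight in $H$ as in $G$. Hence doubling chains in $H$ have cost at most $1/\Psi$, and the minimum cut weight between $x$ and $y$ is at least $\chi_\lambda(x)$. Lemma~\ref{lem:iteration} gives $\theta(H)\ge1-e^{-(1-\varepsilon)\chi_\lambda(x)}$. As $U$ increases to $V$, the probability $\theta(H)$ decreases to $\bbP_\lambda(x\lr\infty)$, which proves the claim.
\end{proof}

\begin{remark}[Sets of vertices]
Doubling chains avoid the marked vertices, so in the proof of \ref{item:infinite} we may also collapse a non-empty finite set $A\subset U$ into $x$. This shows that $A$ meets no infinite cluster with probability at most
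\[\exp\big(-(1-\varepsilon)\inf\{\|\partial S\|_\lambda:\ A\subset S,\ |S|<\infty\}\big).\]
The cutset method gives a related bound on the volume of finite clusters \cite[Remark~1.4]{HST}. That bound is not part of the theorem, and we do not reprove it.
\end{remark}

\end{document}
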